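\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ld}{\operatorname{ld}}

\begin{document}

\title{Optimal prediction in the functional autoregressive model\\ under minimal assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how well a functional autoregressive process can be predicted from one trajectory. Let the eigenvalues of the covariance be $O(j^{-\alpha})$, $\alpha>1$, and the singular values of the autocorrelation operator be $O(j^{-\beta})$, $\beta\ge0$. The minimax rate in probability of the squared prediction error is then the slower of $n^{-\alpha/(\alpha+1)}$ and $n^{-(\alpha+2\beta-1)/(2\beta+1)}$, multiplied by $\log n$ when the two coincide. A single predictor attains it for all $\alpha$ and $\beta$. Beyond stationarity and a second moment it needs nothing: no mixing rate, no spacing of eigenvalues, no compactness. For operators that are merely bounded, the change of regime occurs when $\alpha$ is the golden ratio. The usual principal component predictor loses a power of $n$ whenever $\beta<1/2$. For exponentially decaying eigenvalues the minimax rate is $(\log n)^2/n$.
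\end{abstract}

\section{Introduction}

\subsection{The model and earlier work}

A functional autoregressive process of order one is a stationary solution of
\begin{equation}\label{model}
X_{t+1}=\rho X_t+\eps_{t+1},\qquad t\in\mathbb Z,
\end{equation}
in a real, separable, infinite dimensional Hilbert space $\HH$. The bounded operator $\rho$ is unknown. Bosq \cite{Bosq} developed the model in order to forecast curves. The best forecast of $X_{n+1}$ is $\rho X_n$, so the basic question is how closely $\rho X_n$ can be approached from $X_1,\dots,X_n$.

Most answers concern a particular estimator. Consistency and upper bounds can be found in \cite{Bosq}, in Kargin and Onatski \cite{KO} and in H\"ormann and Kidzi\'nski \cite{HK}. Mas \cite{Mas} studied weak convergence of the predictor based on $k_n=o(n^{1/4}/\log n)$ principal components. His aims were the sharpest rate in probability and confidence sets for $\rho X_n$. He assumed fourth moments, convex eigenvalues for the covariance $\Gamma$, and boundedness of $\Gamma^{-1/2}\rho$. His limit theorem leaves a bias term, and his paper ends by raising the question of the minimax rate.

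The first minimax results for (\ref{model}) are due to Mas and Roche \cite{MR}, who obtain matching mean square bounds with a suitably tuned ridge estimator. They assume that $\|\rho\|_\infty<1$ and that $\Gamma_\eps^{-1/2}\rho$ is bounded, where $\Gamma_\eps$ is the covariance of the noise. This makes $\rho$ Hilbert--Schmidt. They also need higher moments of the principal components, regular decay of the eigenvalues, and an alignment between $\rho$ and the eigenvectors of $\Gamma$. Such conditions exclude $\rho=I/2$, multiplication and shift operators, and the companion operators of higher order autoregressions. They also give no uniform control when the dependence becomes strong.

We solve the minimax problem without these conditions. The rate has two regimes, and only one of them can be seen with Hilbert--Schmidt operators. A new predictor is needed, because different directions of the \emph{forecast} call for different amounts of regularization.

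That principle is known for independent data. Jin, Lu, Blanchet and Ying \cite{JLBY} and Chen and Sanz-Alonso \cite{CS} use multilevel estimators to learn operators between given Sobolev-type spaces, and they too find rates with several regimes. There the directions attached to each level are known in advance. Here they depend on $\Gamma_\eps$ and $\rho$, and under our assumptions not even $\Gamma$ can be estimated uniformly consistently. The main new step is a filter that finds these directions without estimating any covariance. It adapts the online principal component algorithm of Karnin and Liberty \cite{KL}, and we prove a pathwise denoising property for it (Lemma \ref{clip}).

We also use the recursion for least squares of Lai and Wei \cite{LW}, online ridge regression in the spirit of Vovk \cite{Vovk}, and the device of varying window lengths, by which Han, Jana and Wu \cite{HJW} predict finite Markov chains without a spectral gap. For linear systems of finite dimension with light-tailed noise, estimation without mixing goes back to Simchowitz et al.\ \cite{Sim}.

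\subsection{Notation}

We write $(u\otimes v)h=\langle u,h\rangle v$. The operator and Hilbert--Schmidt norms are $\|\cdot\|_\infty$ and $\|\cdot\|_2$, and $\preceq$ is the order on selfadjoint operators. Projectors are orthogonal. A sequence $x=(x_1,\dots,x_n)$ in $\HH$ is identified with the operator $b\mapsto\sum_t b_tx_t$ from $\R^n$ to $\HH$. Thus
\[
xx^*=\sum_tx_t\otimes x_t,\qquad \|x\|_2^2=\sum_t\|x_t\|^2 .
\]
We set $\Gamma=\E(X_0\otimes X_0)$ and $\Gamma_\eps=\E(\eps_0\otimes\eps_0)$. The eigenvalues of $\Gamma$ are $\lambda_1\ge\lambda_2\ge\dots\ge0$, and $\mathcal F_t=\sigma(X_s,\,s\le t)$.

\section{Smoothness and regularization}

\subsection{The prediction error}

A predictor is a measurable function $\widetilde X$ of $X_1,\dots,X_n$ with values in $\HH$. Its loss is the conditional excess error
\[
\|\widetilde X-\rho X_n\|^2=\E\big(\|X_{n+1}-\widetilde X\|^2\mid\mathcal F_n\big)-\E\|\eps_0\|^2 .
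\]
The forecast concerns the observed trajectory, not an independent copy. The operator $\rho$ need not be identifiable, so $\ker\Gamma$ may be nontrivial. For a class $\cP$ of processes and $\delta\in(0,1)$ we put
\[
R_n(\cP,\delta)=\inf\Big\{x>0:\ \text{some }\widetilde X\text{ satisfies }\sup_{\cP}\PP\big(\|\widetilde X-\rho X_n\|^2>x\big)\le\delta\Big\}.
\]
This is the squared radius of the smallest confidence ball of fixed size for $\rho X_n$ that has level $1-\delta$ throughout $\cP$.

\subsection{A smoothness scale for the autocorrelation operator}

As in \cite{Mas}, we view an operator as smooth when its characteristic numbers decrease quickly. These are
\[
s_j(\rho)=\inf\big\{\|(I-P)\rho\|_\infty:\ P\text{ a projector of rank}<j\big\}.
\]
For compact $\rho$ they are the singular values. They involve no basis and no link with $\Gamma$.

\subsection{Regularizing at several levels}\label{construction}

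The predictor is built in four steps.

\emph{Step 1: ridge forecasts.} For $\kappa>0$ and $1\le t\le n$ let
\begin{equation}\label{ridge}
A_t=\kappa I+\sum_{s=1}^{t-1}X_s\otimes X_s,\qquad
r_t=\sum_{s=1}^{t-1}\langle X_s,A_t^{-1}X_t\rangle X_{s+1},\qquad
h_t=\langle X_t,A_t^{-1}X_t\rangle,
\end{equation}
and $\chi_t=\mathbf 1\{h_t\le1\}$. Put $K=\lceil\log^2n\rceil$ and $\kappa_j=n4^{-j}$ for $0\le j\le K$. A first subscript $j$ means that $\kappa=\kappa_j$. Note that $\chi_{j,t}\le\chi_{j-1,t}$. The correction made by level $j\ge1$ is the sequence
\[
D_j=\big(\chi_{j,t}(r_{j,t}-r_{j-1,t})\big)_{t\le n}.
\]

\emph{Step 2: filtering.} The part of $D_j$ that corrects the bias has operator norm $O(\sqrt{\kappa_j})$ on every trajectory (Lemma \ref{basic}). A direction in which $D_j$ is much larger therefore carries mostly noise, and the correction should be dropped there.

Let $D=(D_1,\dots,D_n)$ be any sequence in $\HH$ and let $\tau>0$. For $\theta\in[0,n]$ set $B(\theta)=\int_0^\theta D_{\lceil s\rceil}\otimes D_{\lceil s\rceil}\,ds$. Start from the projector $Q=I$ and let $\theta$ increase. Whenever $\|QB(\theta)Q\|_\infty$ reaches $\tau$, remove from the range of $Q$ the eigenspace of $QB(\theta)Q$ for the eigenvalue $\tau$. The removed vectors lie in the span of $D$, so this happens at most $n$ times. With $Q(\theta)$ the current projector, define
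\[
\mathcal C_\tau(D)_t=\int_{t-1}^tQ(\theta)D_t\,d\theta .
\]
This vector depends only on $D_1,\dots,D_t$.

\emph{Step 3: aggregation.} Our dictionary consists of the $p=(K+1)^2$ sequences
\[
(\chi_{j,t}r_{j,t})_{t\le n}\quad(0\le j\le K),\qquad \mathcal C_{\kappa_i}(D_j)\quad(0\le i\le K,\ 1\le j\le K).
\]
Let $F_t:\R^p\to\HH$ have their $t$-th terms as columns. Put $\nu_t=\sum_j\chi_{j,t}$ and
\[
\widehat b_t=\mathop{\rm argmin}_{b\in\R^p}\Big\{\|b\|^2+\sum_{s<t:\ \nu_s=\nu_t}\|X_{s+1}-F_sb\|^2\Big\},\qquad
f_t(X_1,\dots,X_t)=F_t\widehat b_t .
\]

\emph{Step 4: windows.} Given $W_1,\dots,W_n\in\HH$, consider for each $t$ the smallest closed ball centered at $W_t$ that contains more than $n/2$ of them. Their \emph{median} is the first $W_t$ for which the radius is minimal. This notion is due to Nemirovski and Yudin; see \cite{HS}.

\begin{definition}\label{def}
The predictor $\widehat X_{n+1}$ is the median of $f_t(X_{n-t+1},\dots,X_n)$, $1\le t\le n$.
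\end{definition}

No quantity is left to be tuned.

\section{Main results}

Our only probabilistic assumption is the model itself.
\begin{itemize}
\item[$\mathbf A_0$:] $(X_t)$ is a strictly stationary solution of (\ref{model}) with $\E\|X_0\|^2<\infty$, and $\eps_{t+1}$ is centered and independent of $\mathcal F_t$.
\end{itemize}
We do not ask that $\|\rho\|_\infty<1$, and the spectrum of $\rho$ may touch the unit circle. For $\alpha>1$, $\beta\ge0$ and $L\ge1$, let $\cP(\alpha,\beta,L)$ be the class of all processes satisfying $\mathbf A_0$ and
\begin{itemize}
\item[$\mathbf A_1$:] $\lambda_j\le Lj^{-\alpha}$ for all $j\ge1$;
\item[$\mathbf A_2$:] $s_j(\rho)\le Lj^{-\beta}$ for all $j\ge1$.
\end{itemize}
For $\beta=0$, assumption $\mathbf A_2$ only says that $\|\rho\|_\infty\le L$.

We begin with a limitation of the estimator of \cite{Bosq,Mas}. Let $\Gamma_n=n^{-1}\sum_{t\le n}X_t\otimes X_t$ and $\Delta_n=(n-1)^{-1}\sum_{t<n}X_t\otimes X_{t+1}$. That estimator is $\rho_n=\Delta_n\Gamma_n^\dagger$, where $\Gamma_n^\dagger$ inverts $\Gamma_n$ on its first $k$ eigenvectors.

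\begin{theorem}\label{pca}
There is $c=c(\alpha,\beta)>0$ such that, for all $n\ge2$ and $1\le k\le n$,
\[
\sup_{\cP(\alpha,\beta,L)}\PP\Big(\|(\rho_n-\rho)X_{n+1}\|^2\ge c\,n^{-\frac{\alpha+2\beta-1}{\alpha+2\beta}}\Big)\ge\frac1{144}.
\]
\end{theorem}

The main theorem gives the optimal rate, which is
\begin{equation}\label{rate}
\psi_n=\begin{cases}
n^{-\alpha/(\alpha+1)}&\text{if }\alpha^2+2\beta>\alpha+1,\\
n^{-\alpha/(\alpha+1)}\log n&\text{if }\alpha^2+2\beta=\alpha+1,\\
n^{-(\alpha+2\beta-1)/(2\beta+1)}&\text{if }\alpha^2+2\beta<\alpha+1.
\end{cases}
\end{equation}

\begin{theorem}\label{main}
Let $\alpha>1$, $\beta\ge0$, $L\ge1$ and $\delta\in(0,1)$. There are $c,C,n_0>0$, depending only on these four numbers, such that for $n\ge n_0$:
\begin{itemize}
\item[(i)] the predictor of Definition \ref{def} satisfies
\[
\sup_{\cP(\alpha,\beta,L)}\PP\big(\|\widehat X_{n+1}-\rho X_n\|^2>C\psi_n\big)\le\delta;
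\]
\item[(ii)] every predictor $\widetilde X$ satisfies
\[
\sup_{\cP(\alpha,\beta,L)}\PP\big(\|\widetilde X-\rho X_n\|^2>c\psi_n\big)\ge1-\delta .
\]
This remains true if the supremum is restricted to Gaussian processes with $\rho^2=0$, $\|\rho\|_\infty\le1/2$ and one fixed injective $\Gamma_\eps$.
\end{itemize}
In particular $R_n(\cP(\alpha,\beta,L),\delta)\asymp\psi_n$ for every $\delta\in(0,1)$.
\end{theorem}

The processes in (ii) are Gaussian and $1$-dependent, and their noise is known. So heavy tails, arbitrarily slow mixing, an unknown noise and unknown $(\alpha,\beta,L)$ together cost only a constant.

\begin{remark}
Take $\beta=0$. If $\alpha>(1+\sqrt5)/2$, an arbitrary bounded operator is no harder to handle than an operator of rank one, and the rate is $n^{-\alpha/(\alpha+1)}$. If $\alpha<(1+\sqrt5)/2$ the rate is $n^{-(\alpha-1)}$. For every $\beta<1/2$, the rate of Theorem \ref{pca} exceeds $\psi_n$ by a power of $n$. For curves as rough as Brownian motion ($\alpha=2$) and $\beta=0$, principal components cannot beat $n^{-1/2}$, while $\widehat X_{n+1}$ attains $n^{-2/3}$.
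\end{remark}

\begin{remark}
Stacking consecutive curves turns a stationary autoregression of any fixed order into (\ref{model}), with a bounded operator and the same $\alpha$. Hence the case $\beta=0$ also gives the minimax rate for these models. An unknown mean of bounded norm is handled by appending the constant coordinate $1$ to $X_t$, which changes only $L$.
\end{remark}

\begin{remark}
The loss cannot be taken in expectation over $\cP(\alpha,\beta,L)$. Let the $z_t$ be i.i.d.\ and symmetric, with $|z_t|=c\,q^{-1/2}$ with probability $q$ and $z_t=0$ otherwise. Let $X_t=(z_t,\pm z_{t-1})$. The sign is unknown when $z_0=\dots=z_{n-1}=0$. The minimax mean square error is thus at least $c^2(1-q)^n$ for every $q>0$.
\end{remark}

With one more moment we obtain the mean square rate on the ellipsoid for which it was asked in \cite{Mas}.

\begin{theorem}\label{ellipsoid}
Let $\mathcal E$ be the class of processes satisfying $\mathbf A_0$, $\mathbf A_1$, $\E\|X_0\|^{2\alpha+2}\le L$ and $\rho=\Gamma^{1/2}\widetilde\rho$ with $\|\widetilde\rho\|_\infty\le L$. Then
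\[
\inf_{\widetilde X}\ \sup_{\mathcal E}\ \E\|\widetilde X-\rho X_n\|^2\asymp n^{-\alpha/(\alpha+1)} .
\]
\end{theorem}

The rate has the form $k_n/n$ suggested in \cite{Mas}, but $k_n=n^{1/(\alpha+1)}$ depends on the eigenvalues. Our last result concerns very smooth curves.

\begin{theorem}\label{expo}
Let $\alpha>0$ and $L\ge2$. Let $\mathcal Q$ be the class of processes satisfying $\mathbf A_0$, $\|\rho\|_\infty\le L$ and $\lambda_j\le Le^{-\alpha j}$ for all $j$. Then $R_n(\mathcal Q,\delta)\asymp(\log n)^2/n$ for every $\delta\in(0,1)$. The same holds for the subclass of Gaussian processes whose operator has spectral radius less than $1$.
\end{theorem}

In functional regression with independent inputs, exponential decay leads to $(\log n)/n$; see Crambes and Mas \cite{CM}. The second logarithm is produced by slowly rotating components. It is a counterpart of the logarithm found in \cite{HJW} for Markov chains.

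\section{Concluding remarks}

Two exponents determine the difficulty of forecasting in model (\ref{model}). The upper bound never compares $\Gamma_n$ with $\Gamma$, which is why eigenvalue spacings, higher moments and mixing coefficients do not appear. Independence of the noise is used only through $\E(\eps_{t+1}|\mathcal F_t)=0$ and $\E(\eps_{t+1}\otimes\eps_{t+1}|\mathcal F_t)=\Gamma_\eps$.

Faster rates are obtained in \cite{MR} when $\rho$ is aligned with $\Gamma$ and higher moments are bounded. We do not treat those smaller classes. Remark \ref{align} below shows that under $\mathbf A_0$ alone alignment cannot bring the rate below $n^{-\alpha/(\alpha+1)}$. Our constants are not sharp. Finally, although $\widehat X_{n+1}$ is adaptive, the radius of the confidence ball given by Theorem \ref{main} depends on the class.

\section{Mathematical derivations}

The letters $c,C$ denote positive constants that depend only on the parameters of the class, unless a subscript indicates otherwise. Under $\mathbf A_0$ we have $\Gamma=\rho\Gamma\rho^*+\Gamma_\eps$, so $\Gamma_\eps\preceq\Gamma$.

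For a positive trace class operator $T$ let $\ld(T)=\log\det(I+T)$. This function is increasing, concave and subadditive. Comparison with an integral gives, for $a>0$ and $\alpha>1$,
\begin{equation}\label{sumlog}
\sum_{i\ge1}\log\big(1+(a/i)^\alpha\big)\le a\int_0^\infty\log(1+x^{-\alpha})\,dx=Ca .
\end{equation}
We also use the standard identity, valid for bounded $T$,
\begin{equation}\label{var}
\langle x,(I+TT^*)^{-1}x\rangle=\min_b\big\{\|x-Tb\|^2+\|b\|^2\big\}.
\end{equation}

After three lemmas we show that the dictionary contains a good combination, and then that aggregation does as well as this combination. The lower bounds follow. Theorem \ref{pca} is proved last.

\subsection{Preliminary results}

\subsubsection{Inequalities for ridge forecasts}

From (\ref{model}) and (\ref{ridge}),
\begin{equation}\label{dec}
r_t-\rho X_t=-\rho u_t+v_t,\qquad u_t=\kappa A_t^{-1}X_t,\qquad v_t=\sum_{s<t}\langle X_s,A_t^{-1}X_t\rangle\eps_{s+1}.
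\end{equation}

\begin{lemma}\label{basic}
Assume $\mathbf A_0$ and let $d=\ld(n\Gamma/\kappa)$. With sums over $1\le t\le n$,
\begin{gather}
\sum\chi_t\,u_t\otimes u_t\preceq2\kappa I,\label{bias}\\
\E\sum\chi_t\,v_t\otimes v_t\preceq2d\,\Gamma_\eps,\label{noise}\\
\E\sum(1-\chi_t)\le2d,\qquad \E\sum\chi_t\|u_t\|^2\le2\kappa d.\label{lev}
\end{gather}
\end{lemma}

\begin{proof}
The rank one update formula reads
\begin{equation}\label{SM}
A_{t+1}^{-1}=A_t^{-1}-\frac{A_t^{-1}X_t\otimes A_t^{-1}X_t}{1+h_t}.
\end{equation}
Hence $\sum u_t\otimes u_t/(1+h_t)=\kappa^2(A_1^{-1}-A_{n+1}^{-1})\preceq\kappa I$, which gives (\ref{bias}).

The same update multiplies $\det(A_t/\kappa)$ by $1+h_t$. By Jensen's inequality,
\begin{equation}\label{logsum}
\E\sum\log(1+h_t)=\E\ld\Big(\kappa^{-1}\sum X_t\otimes X_t\Big)\le d .
\end{equation}
Since $\min(h,1)\le2\log(1+h)$ and $\|u_t\|^2\le\kappa h_t$, we get (\ref{lev}).

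Fix $x\in\HH$. Put $M_t=\sum_{s<t}\langle\eps_{s+1},x\rangle X_s$ and $G_t=\langle M_t,A_t^{-1}M_t\rangle$. Then $0\le G_t\le\sum_{s<t}\langle\eps_{s+1},x\rangle^2$, so $G_t$ is integrable. Also $\langle v_t,x\rangle=\langle M_t,A_t^{-1}X_t\rangle$. Both $M_t$ and $A_{t+1}$ are $\mathcal F_t$-measurable, and (\ref{SM}) yields
\[
\E(G_{t+1}\mid\mathcal F_t)=G_t-\frac{\langle v_t,x\rangle^2}{1+h_t}+\langle\Gamma_\eps x,x\rangle\frac{h_t}{1+h_t}.
\]
Take expectations and sum over $t$. Since $G_1=0\le G_{n+1}$ and $h/(1+h)\le\log(1+h)$, inequality (\ref{logsum}) gives (\ref{noise}).
\end{proof}

\subsubsection{The filter}

The next lemma is deterministic. The filter does not know the decomposition in (c).

\begin{lemma}\label{clip}
Let $\widehat D=\mathcal C_\tau(D)$ and let $V=\ker Q(n)$ be the space removed by the filter. Then
\begin{itemize}
\item[(a)] $D_t-\widehat D_t\in V$ for all $t$;
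\item[(b)] $\|\widehat D\|_\infty^2\le\tau$;
\item[(c)] if $D=S+N$ with $\|S\|_\infty^2\le\tau/4$, then $\dim V\le\ld(4NN^*/\tau)/\log2$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because the range of $I-Q(\theta)$ lies in $V$.

For (b), let $R(\theta)=\tau(I-Q(\theta))+Q(\theta)B(\theta)Q(\theta)$. By construction $R(\theta)\preceq\tau I$. Removing an eigenspace with eigenvalue $\tau$ leaves $R$ unchanged, and $Q$ is constant between removals. Therefore
\[
R(n)=\int_0^nQ(\theta)D_{\lceil\theta\rceil}\otimes Q(\theta)D_{\lceil\theta\rceil}\,d\theta .
\]
By Jensen's inequality, $\sum_t\langle\widehat D_t,x\rangle^2\le\langle R(n)x,x\rangle\le\tau\|x\|^2$.

For (c), remove each eigenspace one unit vector at a time. Consider a step from $Q$ to $Q'=Q-v\otimes v$, where $QB(\theta)Qv=\tau v$. We have $B(\theta)=DW^2D^*$ for a diagonal matrix $W$ with entries in $[0,1]$. The vector $b=W^2D^*v/\tau$ satisfies
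\[
QDb=v,\qquad\|b\|^2\le\|WD^*v\|^2/\tau^2=1/\tau .
\]
Put $T=2N/\sqrt\tau$. Then $v=QSb+QT(\sqrt\tau\,b/2)$, so by (\ref{var})
\[
\langle v,(I+QTT^*Q)^{-1}v\rangle\le\|Sb\|^2+\tau\|b\|^2/4\le1/2 .
\]
By Cramer's rule in the finite dimensional span of $D$ and $N$, the left side equals $\det(I+Q'TT^*Q')/\det(I+QTT^*Q)$. Each step thus lowers the nonnegative number $\ld(QTT^*Q)$ by at least $\log 2$. Its initial value is $\ld(TT^*)$.
\end{proof}

\subsubsection{From cumulative errors to the last forecast}

\begin{lemma}\label{window}
Assume $\mathbf A_0$. Let $g_t:\HH^t\to\HH$ be measurable maps, and let $W$ be the median of $W_t=g_t(X_{n-t+1},\dots,X_n)$, $1\le t\le n$. For $x>0$,
\[
\PP\big(\|W-\rho X_n\|^2>9x\big)\le\frac2n\sum_{t=1}^n\PP\big(\|g_t(X_1,\dots,X_t)-\rho X_t\|^2>x\big).
\]
\end{lemma}

\begin{proof}
Suppose that more than $n/2$ of the $W_t$ are within $\sqrt x$ of $\rho X_n$. The ball that defines $W$ then has radius at most $2\sqrt x$ and contains one of these points. So $\|W-\rho X_n\|\le3\sqrt x$. By stationarity $W_t-\rho X_n$ has the law of $g_t(X_1,\dots,X_t)-\rho X_t$. Now apply Markov's inequality to the number of $t$ with $\|W_t-\rho X_n\|^2>x$.
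\end{proof}

\subsection{The multilevel term}

In proving Theorem \ref{main}(i) we may assume $\beta<1/2$. Indeed, if $\beta\ge1/2$, pick $\beta'\in[0,1/2)$ with $\alpha^2+2\beta'>\alpha+1$. Replacing $\beta$ by $\beta'$ enlarges the class and leaves $\psi_n$ unchanged. Set
\begin{equation}\label{gamma}
\gamma=\frac{1+\alpha-\alpha^2-2\beta}{1+\alpha},\qquad\bar a=n^{1/(1+2\beta)} .
\end{equation}
The three cases in (\ref{rate}) are $\gamma<0$, $\gamma=0$ and $\gamma>0$. In the last one $\psi_n=n^{-\alpha/(1+\alpha)}\bar a^{\gamma}$.

\begin{proposition}\label{oracle}
Let $\eta\in(0,1)$. For $n\ge n_0(\alpha,\beta,L,\eta)$ there are nonrandom $J\le K$ and $b\in\{0,1\}^p$ such that, throughout $\cP(\alpha,\beta,L)$,
\[
\E\sum_t(1-\chi_{J,t})\le C\eta n,\qquad\E\sum_t\chi_{J,t}\|F_tb-\rho X_t\|^2\le C_\eta\,n\psi_n .
\]
\end{proposition}

\begin{proof}
\emph{The levels.} Define $q_j$, $a_j$ and $w_j$ by
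\[
q_j=(n/\kappa_j)^{1/\alpha},\qquad a_j^{\alpha-2\beta}=q_j/\kappa_j=q_j^{1+\alpha}/n,\qquad w_j=\kappa_ja_j^{-2\beta}=q_ja_j^{-\alpha}.
\]
Roughly, level $j$ uses $q_j$ input directions and should be ignored in $a_j$ output directions. By $\mathbf A_1$ and (\ref{sumlog}), $d_j=\ld(n\Gamma/\kappa_j)\le Cq_j$. The sequences $q_j$ and $a_j$ are geometric and increasing, and $w_{j+1}\le w_j/4$.

Let $j_0$ be the first index with $a_j\ge1$, and $J$ the last with $q_j\le\eta\bar a$. Since $2\beta<\alpha$, for large $n$ we have
\[
j_0<J\le K,\qquad a_{j_0}\le C,\qquad a_J\le\bar a,\qquad q_J\le C_\eta a_J .
\]
The first claim follows from (\ref{lev}), because $\bar a\le n$. Moreover $a_jw_j=n^{1/(1+\alpha)}a_j^\gamma$, so
\begin{equation}\label{total}
\sum_{j=j_0}^Ja_jw_j\le Cn\psi_n .
\end{equation}

For $j_0<j\le J$ we have $n^{-\alpha}\le w_j\le Cn^{1/(1+\alpha)}$. For large $n$ we can therefore choose $\tau_j\in\{\kappa_0,\dots,\kappa_K\}$ with $1\le\tau_j/(288L^2w_j)<4$. Let $\widehat D_j=\mathcal C_{\tau_j}(D_j)$, and let $V_j$ be the space removed. We take $b$ such that
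\[
F_tb=\chi_{j_0,t}\,r_{j_0,t}+\sum_{j=j_0+1}^J\widehat D_{j,t}.
\]

For $j_0<j\le J$ there is a nonrandom projector $P_j$ of rank at most $4a_j$ with
\begin{equation}\label{Pj}
\|(I-P_j)\rho\|_\infty\le2La_j^{-\beta},\qquad\tr\big((I-P_j)\Gamma_\eps\big)\le Ca_j^{1-\alpha}.
\end{equation}
It suffices to add the first $\lceil a_j\rceil$ eigenvectors of $\Gamma$ to the range of a projector given by $\mathbf A_2$. Put $P_{j_0}=0$. Then (\ref{Pj}) also holds for $j_0$, with $C$ in place of $2L$.

\emph{The filters remove few directions.} By (\ref{dec}), $D_j=\rho\,\mathsf u+\mathsf v$, where
\[
\mathsf u_t=\chi_{j,t}(u_{j-1,t}-u_{j,t}),\qquad\mathsf v_t=\chi_{j,t}(v_{j,t}-v_{j-1,t}).
\]
As $\chi_{j,t}\le\chi_{j-1,t}$ and $\kappa_{j-1}=4\kappa_j$, Lemma \ref{basic} gives $\|\mathsf u\|_\infty^2\le18\kappa_j$ and $\E\,\mathsf v\mathsf v^*\preceq8d_j\Gamma$. Let $S=(I-P_j)\rho\,\mathsf u$ and $N=P_j\rho\,\mathsf u+\mathsf v$. Then $\|S\|_\infty^2\le72L^2w_j\le\tau_j/4$. By the two expressions for $w_j$,
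\[
4\,\E NN^*/\tau_j\preceq Ca_j^{2\beta}P_j\rho\rho^*P_j+Ca_j^\alpha\,\Gamma .
\]
We apply Lemma \ref{clip}(c), then concavity and subadditivity of $\ld$:
\begin{equation}\label{dim}
\E\dim V_j\le C\sum_{i\le4a_j}\log\big(1+C(a_j/i)^{2\beta}\big)+C\sum_{i\ge1}\log\big(1+C(a_j/i)^\alpha\big)\le Ca_j .
\end{equation}

\emph{An orthogonal decomposition of the error.} Let $U_{j_0}=\{0\}$ and $U_j=U_{j-1}+V_j+\operatorname{Im}P_j$ for $j_0<j\le J$. By (\ref{dim}) and geometric growth, $\E\dim U_j\le Ca_j$. Let $\pi_j$ project on $U_{j+1}\cap U_j^\perp$ for $j_0\le j<J$, and let $\pi_J$ project on $U_J^\perp$. These projectors are mutually orthogonal, their sum is $I$, and $\pi_j\preceq I-P_j$. They depend on the whole sample, but we use them only in pathwise inequalities.

By Lemma \ref{clip}(a), $\pi_j\widehat D_i=\pi_jD_i$ for $i\le j$. When $\chi_{J,t}=1$ the corrections up to level $j$ therefore telescope, and
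\[
\pi_j(F_tb-\rho X_t)=\pi_jv_{j,t}+\pi_j\Big(-\rho u_{j,t}+\sum_{i=j+1}^J\widehat D_{i,t}\Big).
\]
For the first term, (\ref{noise}) and (\ref{Pj}) give
\[
\E\sum_t\chi_{J,t}\|\pi_jv_{j,t}\|^2\le\E\sum_t\chi_{j,t}\|(I-P_j)v_{j,t}\|^2\le Cq_ja_j^{1-\alpha}=Ca_jw_j .
\]
Let $Z_j$ be the sequence of the second terms, each multiplied by $\chi_{J,t}$. By (\ref{bias}), (\ref{Pj}) and Lemma \ref{clip}(b),
\[
\|Z_j\|_\infty\le Ca_j^{-\beta}\sqrt{\kappa_j}+\sum_{i>j}\sqrt{\tau_i}\le C\sqrt{w_j}.
\]
For $j<J$ the rank of $Z_j$ is at most $\dim U_{j+1}$, so $\E\|Z_j\|_2^2\le Ca_jw_j$. For $j=J$ the sum over $i$ is empty, and (\ref{lev}) gives
\[
\E\|Z_J\|_2^2\le Ca_J^{-2\beta}\kappa_Jq_J\le C_\eta a_Jw_J .
\]
Summing over $j$ and using (\ref{total}) completes the proof.
\end{proof}

\subsection{The aggregation term}

Let $E_t=\rho X_t-f_t(X_1,\dots,X_t)$.

\begin{lemma}\label{agg}
Assume $\mathbf A_0$ and $\mathbf A_1$. For $n\ge3$, $x>0$ and nonrandom $J\le K$ and $b\in\{0,1\}^p$,
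\[
\sum_t\PP\big(\|E_t\|^2>x,\ \chi_{J,t}=1\big)\le C\Big(1+\frac1x\Big)\log^7n+\frac2x\,\E\sum_t\chi_{J,t}\|F_tb-\rho X_t\|^2 .
\]
\end{lemma}

\begin{proof}
A filtered member of the dictionary has squared Hilbert--Schmidt norm at most $n^2$, by Lemma \ref{clip}(b). Since $\sum_{s<t}\langle X_s,A_t^{-1}X_t\rangle^2\le h_t$, we also have $\chi_{j,t}\|r_{j,t}\|^2\le\sum_{s\le n}\|X_s\|^2$. Hence $\E\sum_t\|F_t\|_2^2\le Cpn^2$.

Fix $\nu$ and let $\mathcal T=\{t\le n:\nu_t=\nu\}$. The event $\{t\in\mathcal T\}$ is in $\mathcal F_t$. Put
\[
B_t=I+\sum_{s\in\mathcal T,\,s<t}F_s^*F_s,\qquad H_t=F_tB_t^{-1}F_t^* .
\]
The determinants telescope, so
\begin{equation}\label{Hsum}
\E\sum_{t\in\mathcal T}\ld(H_t)=\E\log\det B_{n+1}\le p\log(1+Cpn^2)\le C\log^5n .
\end{equation}

Let $\Phi_t(y)=\|y\|^2+\sum_{s\in\mathcal T,\,s<t}\|X_{s+1}-F_sy\|^2$. For $t\in\mathcal T$ we have $\Phi_t(y)=\min\Phi_t+\|B_t^{1/2}(y-\widehat b_t)\|^2$. Identity (\ref{var}) with $T=F_tB_t^{-1/2}$ then gives
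\[
\min\Phi_{t+1}-\min\Phi_t=\|(I+H_t)^{-1/2}(E_t+\eps_{t+1})\|^2 .
\]
The sum of these increments is at most $\Phi_{n+1}(b)$, which is integrable. When we take expectations, the terms linear in $\eps_{t+1}$ vanish on both sides. We obtain
\[
\E\sum_{t\in\mathcal T}\|(I+H_t)^{-1/2}E_t\|^2\le p+\E\sum_{t\in\mathcal T}\Big\{\|F_tb-\rho X_t\|^2+\tr\big(\Gamma_\eps H_t(I+H_t)^{-1}\big)\Big\}.
\]
The trace is at most $L\ld(H_t)$. If $\|E_t\|^2>x$, then either $\ld(H_t)>\log2$ or $\|(I+H_t)^{-1/2}E_t\|^2>x/2$. Apply Markov's inequality to both events and use (\ref{Hsum}). Finally, $\chi_{J,t}=1$ if and only if $\nu_t>J$, and we sum over these at most $K+1$ values of $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Lemma \ref{window}, Proposition \ref{oracle} and Lemma \ref{agg} give
\[
\PP\big(\|\widehat X_{n+1}-\rho X_n\|^2>9x\big)\le C\eta+C\Big(1+\frac1x\Big)\frac{\log^7n}n+C_\eta\frac{\psi_n}x .
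\]
Choose $\eta$ with $C\eta\le\delta/3$, and then $x=3C_\eta\psi_n/\delta$. The middle term tends to zero because $n\psi_n\ge n^{1/(1+\alpha)}$.
\end{proof}

\subsection{The lower bound}

We use a fact about Gaussian regression. Let $z_0,\dots,z_n\in\R^k$ be given. Suppose that $y_{t+1}=\langle\theta,z_t\rangle+\xi_{t+1}$ is observed for $0\le t<n$, where $\theta\sim\mathcal N(0,vI)$ and the $\xi_t\sim\mathcal N(0,\sigma)$ are independent. The posterior law of $\langle\theta,z_n\rangle$ is Gaussian, with variance
\begin{equation}\label{post}
\omega=\Big\langle z_n,\Big(\frac Iv+\frac1\sigma\sum_{t<n}z_t\otimes z_t\Big)^{-1}z_n\Big\rangle
=\sup_{b\ne0}\frac{\langle b,z_n\rangle^2}{\|b\|^2/v+\sum_{t<n}\langle b,z_t\rangle^2/\sigma}.
\end{equation}
If $\omega>0$, the posterior probability that a given estimator has squared error at most $x\omega$ is therefore at most $\sqrt x$.

\medskip
\begin{proof}[Proof of Theorem \ref{main}(ii)]
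\emph{The processes.} Identify $\HH$ with $l^2\oplus l^2$. Let $\Lambda$ be diagonal with entries $\sigma_i=c_0i^{-\alpha}$, where $c_0\le3^{-1-\alpha}$ is fixed. Let all the $Z_t$ and $\xi_t$ be independent $\mathcal N(0,\Lambda)$. For a bounded operator $\Theta$ on $l^2$ put
\[
X_t=(Z_t,\ \Theta Z_{t-1}+\xi_t),\qquad\rho(z,y)=(0,\Theta z).
\]
Then $\mathbf A_0$ holds, $\rho^2=0$, $\Gamma_\eps=\Lambda\oplus\Lambda$ and $\Gamma=\Lambda\oplus(\Lambda+\Theta\Lambda\Theta^*)$. If $\|\Theta\|_\infty\le1$, Weyl's inequality gives $\lambda_{3i-2}\le3\sigma_i$, hence $\mathbf A_1$.

\emph{The prior.} Define $\gamma$ and $\bar a$ by (\ref{gamma}), now for any $\beta\ge0$. Put
\[
k(a)=\big\lceil(na^{\alpha-2\beta})^{1/(1+\alpha)}\big\rceil ,
\]
so that $k(a)\ge a$ for $1\le a\le\bar a$. If $\gamma<0$, let $\mathcal A=\{1\}$. If $\gamma\ge0$, then $2\beta<\alpha$. We then fix an integer $M\ge2$ with $M^{(\alpha-2\beta)/(1+\alpha)}\ge4$ and let $\mathcal A=\{1,M,M^2,\dots\}\cap[1,\bar a]$.

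To $a\in\mathcal A$ attach the block with rows $a\le i<2a$ and columns $k\le j<2k$, where $k=k(a)$. Different blocks share no row and no column. Let $\Theta$ have independent $\mathcal N(0,\epsilon^2a^{-2\beta}/k)$ entries on these blocks and zeros elsewhere.

For $a\le k$, the norm of an $a\times k$ standard Gaussian matrix exceeds $(2+y)\sqrt k$ with probability at most $e^{-ky^2/2}$ \cite[Theorem II.13]{DS}. The $k(a)$ are distinct integers. So there is $\epsilon=\epsilon(\beta,\delta)>0$ such that, with probability at least $1-\delta/2$, every block has norm at most $(2a)^{-\beta}/2$. On this event, deleting the first $i-1$ rows shows that $s_i(\rho)\le i^{-\beta}/2$ for all $i$. The process then lies in the subclass of the theorem.

\emph{The Bayes error.} Reveal $Z_0$ in addition to the sample. Given $Z_0,\dots,Z_n$, the rows of $\Theta$ give independent regression problems of the above type. For a row $i$ in block $a$, the vector $z_t$ is the restriction of $Z_t$ to the columns of the block. Take $b=z_n/\|z_n\|$ in (\ref{post}) and let $x\in(0,1)$. A chi-square variable with $k$ degrees of freedom is below $xk$ with probability at most $\sqrt{ex}$. Also $\E\sum_{t<n}\langle b,z_t\rangle^2\le n\sigma_k$. Outside an event of probability $C\sqrt x$ we thus have
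\[
\omega\ge\frac{xk\sigma_{2k}}{ka^{2\beta}/\epsilon^2+n\sigma_k/(x\sigma_{2a})}\ge c_\epsilon x^2\mu_i,\qquad\mu_i=a^{-2\beta}k^{-\alpha},
\]
where we used $na^\alpha k^{-\alpha}\le ka^{2\beta}$.

Consequently the squared error of $\widetilde X$ in the coordinate of row $i$ is at most $c_\epsilon x^3\mu_i$ with probability at most $C\sqrt x$. By Markov's inequality, the rows where this happens carry at least half of $\sum_i\mu_i$ with probability at most $2C\sqrt x$. Choose $x$ so that this is at most $\delta/2$. With joint probability at least $1-\delta/2$,
\[
\|\widetilde X-\rho X_n\|^2>c_\delta\sum_i\mu_i,\qquad\text{and}\qquad\sum_i\mu_i\asymp n^{-\alpha/(1+\alpha)}\sum_{a\in\mathcal A}a^\gamma\asymp\psi_n .
\]
Subtracting the prior probability of leaving the subclass proves (ii).
\end{proof}

\begin{remark}\label{align}
With $\mathcal A=\{1\}$ the proof gives the lower bound $n^{-\alpha/(1+\alpha)}$ for operators of rank one, whatever the sign of $\gamma$. Let $P$ project on the only nonzero row of $\Theta$, and let $\Lambda'=4\sigma_1P+2(I-P)\Lambda(I-P)\succeq\Lambda$. Independently for each $t$, and with probability $q$, add an $\mathcal N(0,(\Lambda'-\Lambda)/q)$ variable to $Z_t$. The law of the data moves by at most $(n+1)q$ in total variation, and $\mathbf A_1$ still holds for small $c_0$. But $Z_t$ now has covariance $\Lambda'$. Letting $q\to0$, the same lower bound holds among processes for which $\rho$ vanishes on every eigenvector of $\Gamma$ except the first.
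\end{remark}

\subsection{Proofs of the remaining theorems}

\begin{proof}[Proof of Theorem \ref{ellipsoid}]
On $\mathcal E$ we have $\|\rho\|_2^2\le L^2\tr\Gamma\le C$. Take $\kappa=n^{1/(1+\alpha)}$, so that $d\le C\kappa$ by (\ref{sumlog}). If $\chi_t=0$ then $\|X_t\|^2>\kappa$. By (\ref{dec}) and Lemma \ref{basic},
\[
\E\sum_t\|\chi_tr_t-\rho X_t\|^2\le4\kappa\|\rho\|_2^2+4d\tr\Gamma+n\|\rho\|_\infty^2\,\kappa^{-\alpha}\,\E\|X_0\|^{2\alpha+2}\le C\kappa .
\]
Compute $\chi_tr_t$ on the window $X_{n-t+1},\dots,X_n$ and average over $t$. By convexity and stationarity, this predictor has mean square error at most $C\kappa/n$.

For the lower bound use the preceding construction with $\mathcal A=\{1\}$. The moment condition holds for small $c_0$. Moreover $\rho\rho^*\preceq\sigma_1^{-1}\|\Theta\|_\infty^2\Gamma$. For small $\epsilon$ the process therefore lies in $\mathcal E$ with prior probability as close to $1$ as we wish. The bound in probability then implies the bound in mean square.
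\end{proof}

\begin{proof}[Proof of Theorem \ref{expo}]
Take $\kappa=1$, so that $d\le C\log^2n$. Lemma \ref{basic} gives $\E\sum_t(1-\chi_t)\le2d$ and $\E\sum_t\chi_t\|r_t-\rho X_t\|^2\le Cd$. The upper bound follows from Lemma \ref{window} with $g_t=r_t$.

For the lower bound let $m=\lfloor c_1\log n\rfloor$, where $c_1\max(2\alpha,\log36)<1/4$. In $\mathbb C^m=\R^{2m}$ put
\[
z_t=(e^{\mathrm ilt/n}\zeta_l)_{0\le l<m},
\]
where the real and imaginary parts of the $\zeta_l$ are independent $\mathcal N(0,n^{-1/4})$. Let $X_t=(z_t,\langle\theta,z_{t-1}\rangle+\xi_t)$, with independent $\xi_t\sim\mathcal N(0,\sigma)$ and $\sigma=e^{-\alpha}/2$. This Gaussian process satisfies $\mathbf A_0$. If $\|\theta\|\le1$, then $\|\rho\|_\infty\le\sqrt2$, $\lambda_1\le\sigma+2n^{-1/4}$, $\lambda_2\le2n^{-1/4}$ and $\lambda_{2m+2}=0$. So the process lies in $\mathcal Q$ for large $n$. We use the prior $\theta\sim\mathcal N(0,vI)$ with $v=n^{-1/4}$, under which $\PP(\|\theta\|\le1)\to1$. It remains to show that $\omega>cm^2/n$ in (\ref{post}), with probability tending to $1$.

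Define a polynomial $G$ of degree $m-1$ by
\[
G(\sin^2\phi)=\Big(\frac{\sin m\phi}{m\sin\phi}\Big)^2 .
\]
Then $G(0)=1$ and $0\le G(y)\le\min(1,1/(m^2y))$ on $(0,1]$. By the extremal growth of Chebyshev polynomials, $|G|\le6^m$ on $[-1,1]$. Hence
\[
g(x)=G(\sin x)=\operatorname{Re}\sum_{l<m}g_le^{\mathrm ilx},\qquad\sum_l|g_l|^2\le2\cdot36^m .
\]
Take $b_l=g_le^{\mathrm il}/\overline{\zeta_l}$. Then $\langle b,z_t\rangle=g(1-t/n)$, and in particular $\langle b,z_n\rangle=1$. Since $\sin x\ge x/2$ on $[0,1]$,
\[
\sum_{t<n}\langle b,z_t\rangle^2\le\sum_{s\ge1}\min\Big(1,\frac{2n}{m^2s}\Big)^2\le\frac{4n}{m^2}.
\]
With probability tending to $1$ all the $|\zeta_l|^2$ exceed $n^{-1/2}$. Then $\|b\|^2/v\le2\cdot36^mn^{3/4}\le n/m^2$ for large $n$. This gives the required bound on $\omega$.

To obtain a spectral radius $\varrho<1$, multiply the rotations by $\varrho$ and add Gaussian innovations that preserve the law of $z_t$. The operator $\Gamma$ obeys the same bounds. For fixed $n$, the vector $(z_0,\dots,z_n)$ converges in law to the previous one as $\varrho\uparrow1$, and $\omega$ is a continuous function of it. The conclusion therefore holds for $\varrho$ close enough to $1$.
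\end{proof}

\begin{proof}[Proof of Theorem \ref{pca}]
Let $W=x_0+\sum_i\zeta_ix_i$, with fixed $x_i$ in a Hilbert space and independent symmetric $\zeta_i$ such that $\E\zeta_i^4\le3(\E\zeta_i^2)^2$. Expanding in coordinates gives $\E\|W\|^4\le3(\E\|W\|^2)^2$. By the Paley--Zygmund inequality,
\begin{equation}\label{PZ}
\PP\big(\|W\|^2\ge\tfrac12\E\|W\|^2\big)\ge1/12 .
\end{equation}
Let $(e_j)$ be an orthonormal basis. Let the $\zeta_{t,j}$ be i.i.d.\ uniform on $[-1,-1/2]\cup[1/2,1]$. They have variance $7/12$ and satisfy the fourth moment condition. We consider two members of the class.

First let $\rho e_j=j^{-\beta}e_j/2$ and $\eps_t=\sum_jj^{-\alpha/2}\zeta_{t,j}e_j$. Since $\rho_n$ has rank at most $k$, the Eckart--Young theorem gives
\[
\E\big(\|(\rho_n-\rho)X_{n+1}\|^2\mid\mathcal F_n\big)\ge\|(\rho_n-\rho)\Gamma_\eps^{1/2}\|_2^2\ge ck^{1-\alpha-2\beta}.
\]
By (\ref{PZ}), the squared error is at least $ck^{1-\alpha-2\beta}$ with probability at least $1/12$. This settles the case $k=1$.

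Next let $k\ge2$, $\rho=0$ and $X_t=\sum_{j\le k}j^{-\alpha/2}\zeta_{t,j}e_j$. We work in the span of $e_1,\dots,e_k$, where $\Gamma_n$ is almost surely invertible. Then
\[
\rho_n\Gamma^{1/2}=\frac1{n-1}\sum_{t<n}(\Gamma^{1/2}\Gamma_n^{-1}X_t)\otimes X_{t+1}.
\]
Multiply the $X_t$ by independent random signs. This preserves their law and $\Gamma_n$, and it multiplies the summands by independent random signs. The numbers $l_t=\langle X_t,\Gamma_n^{-1}X_t\rangle$ are at most $n$ and sum to $nk$, so $\sum_{t<n}l_t\ge n(k-1)$. Since $\|\Gamma^{-1/2}X_t\|^2\le2k$, we have $\|\Gamma^{1/2}\Gamma_n^{-1}X_t\|^2\ge l_t^2/(2k)$. Also $\|X_{t+1}\|^2\ge1/4$. The mean of $\|\rho_n\Gamma^{1/2}\|_2^2$ over the signs is thus at least
\[
\frac1{8kn^2}\sum_{t<n}l_t^2\ge\frac{(k-1)^2}{8kn}\ge\frac k{32n}.
\]
Apply (\ref{PZ}) first to the signs and then to $X_{n+1}$. This gives $\|\rho_nX_{n+1}\|^2\ge ck/n$ with probability at least $1/144$. The theorem follows because $\max(k/n,\,k^{1-\alpha-2\beta})\ge n^{-(\alpha+2\beta-1)/(\alpha+2\beta)}$.
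\end{proof}

\end{document}
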